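\documentclass[12pt]{amsart}
\usepackage{a4wide}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\db}{\delta_{\rm b}^n}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A regular entropy for cross-diffusion herding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cross-diffusion model for information herding of J\"ungel, Kuehn, and
Trussardi is revisited. A sum-of-squares identity shows that it has an explicit
entropy whose Hessian is bounded from above and below. Global weak solutions are
then obtained from ordinary differential equations by a single limit, with no time
discretization, regularization, or fixed-point argument. The known exponential
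decay estimate is derived directly from the weak formulation, so it holds for every
weak solution. Both proofs include the case of vanishing cross-diffusion parameter.
A short proof of the local bifurcation theorem for the model is also given.
\end{abstract}

\keywords{Information herding, cross diffusion, entropy method, Galerkin method,
exponential decay, local bifurcation.}

\maketitle

\section{Introduction}\label{sec.intro}

This note is concerned with the equations
\begin{align}
  \pa_t u_1 &= \diver(\na u_1-g(u_1)\na u_2), \label{eq1}\\
  \pa_t u_2 &= \diver(\delta\na u_1+\kappa\na u_2)+f(u_1)-\alpha u_2 \label{eq2}
\end{align}
in a bounded domain $\Omega\subset\R^d$ ($d\ge1$) with outer normal $\nu$, subject to
\begin{equation}\label{bic}
  (\na u_1-g(u_1)\na u_2)\cdot\nu=(\delta\na u_1+\kappa\na u_2)\cdot\nu=0
  \ \text{ on }\pa\Omega,\qquad u(0)=u^0\ \text{ in }\Omega.
\end{equation}
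J\"ungel, Kuehn, and Trussardi \cite{JKT} proposed them as a model for herding, in
which a density $u_1\in[0,1]$ of individuals responds to an influence function
$u_2$. The mobility satisfies $0\le g\le\gamma$ and $g(0)=g(1)=0$, and $\delta$ may
have either sign. For $\delta=0$ one obtains a chemotaxis model with prevention of
overcrowding \cite{HP}. The central result of \cite{JKT} is that global weak
solutions exist for $\delta>-\kappa/\gamma$. It is accompanied by a theorem on
exponential decay and a theorem on bifurcation from constant states.

The existence proof in \cite{JKT} follows the boundedness-by-entropy method
\cite{BDPS,HJ,J}. It uses an entropy whose second derivative in $u_1$ is $1/g$. The
singularities at $0$ and $1$ enforce the bounds on $u_1$, but the entropy inequality
then gives no control of the entropy variable itself. The problem is therefore
discretized in time and regularized by a higher-order elliptic operator. It is solved
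with the Lax--Milgram lemma and the Leray--Schauder theorem, and the two parameters
are removed with a discrete Aubin lemma. The decay estimate has to be carried through
the same approximation. Time discretization and regularization are still used for
related models \cite{GJZ}. The space-time method of Braukhoff, Perugia, and Stocker
\cite{BPS}, formulated for bounded state spaces, dispenses with time steps. It still
needs a regularization, the Leray--Schauder theorem, and two limits, and it relies on
the div-curl lemma.

Our starting point is that the singularities are unnecessary. Informally, we show
the following.
\begin{itemize}
\item[(M1)] One explicit formula gives an entropy with bounded, uniformly positive
Hessian for all $\delta>-\kappa/\gamma$. With it, the plain Galerkin method yields
global solutions.
\item[(M2)] Every weak solution satisfies the balance law for the singular entropy.
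Hence the decay estimate needs no information on how the solution was constructed.
\item[(M3)] Multiplying the unknown by the diffusion matrix reduces the linearized
stationary problem to scalar Neumann problems. The bifurcation theorem follows
without the theory of elliptic systems.
\end{itemize}

Several ingredients come from earlier work. The closest idea is the glued entropy of
Braukhoff, Raithel, and Zamponi \cite{BRZ}, who cut off a singular entropy to make
its Hessian bounded and recover coercivity by a perturbation argument. They use it
for partial regularity, and Geltner, Heitzinger, and J\"ungel \cite{GHJ} use it for
weak--strong uniqueness. General constructions of entropies are given in
\cite{CJ,CJZ}. Galerkin approximation in the entropy variable goes back at least to
Alt and Luckhaus \cite{AL}; see also \cite{E,MM}. It is already remarked in
\cite{JKT} that the bounds on $u_1$ follow from a maximum principle. The shift from
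$g$ to $g+\eps$, which we use for (M2), is familiar from thin-film equations
\cite{BF}. The formal computation behind the decay rate and the expansion in Neumann
eigenfunctions for (M3) are those of \cite{JKT}. What we add is the entropy
\eqref{eta}, the identity \eqref{sos}, and the resulting shorter proofs. No lemma of
\cite{JKT} and no existence theorem for parabolic equations is used.

Section \ref{sec.results} contains the statements and compares them with those of
\cite{JKT}. Existence and decay are proved in Section \ref{sec.ent}, and the
bifurcation theorem in Section \ref{sec.bif}. Section \ref{sec.out} comments on the
scope of the method.

\medskip
{\small\textbf{Notation:} We write $Q_T=\Omega\times(0,T)$ and
$W_T=L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$, also for vector-valued
functions. The mean of $v$ over $\Omega$ is $\overline v$. The eigenvalues of the
negative Neumann Laplacian are $0=\mu_0<\mu_1\le\mu_2\le\cdots\to\infty$, and
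$(e_k)_{k\ge0}$ is a corresponding orthonormal basis of $L^2(\Omega)$. The constants
$c,C>0$ depend only on the data.}

\section{Main Results}\label{sec.results}

\subsection{Entropy Method}

We work under the following assumptions.
\begin{itemize}
\item[(H1)] $\Omega$ is a bounded Lipschitz domain, $\alpha,\kappa>0$,
$u^0\in L^2(\Omega;\R^2)$, and $0\le u_1^0\le1$.
\item[(H2)] $f\in C^0([0,1])$.
\item[(H3)] $g\in C^0([0,1])$, $g(0)=g(1)=0$, and $0<g\le\gamma$ on $(0,1)$.
\end{itemize}
They are implied by the hypotheses of \cite{JKT}, which require in addition a $C^2$
boundary, $f\ge0$, $g\in C^2$, and initial data of finite singular entropy. We extend
$f$ and $g$ continuously to $\R$ by constants, so that $g=0$ outside $(0,1)$, and set
$$
  A(u)=\begin{pmatrix}1&-g(u_1)\\ \delta&\kappa\end{pmatrix},\qquad
  F(u)=\begin{pmatrix}0\\ f(u_1)-\alpha u_2\end{pmatrix}.
$$
A \emph{weak solution} to \eqref{eq1}--\eqref{bic} is a function $u$ with
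$0\le u_1\le1$ and $u(0)=u^0$ such that, for every $T>0$, we have $u\in W_T$ and
\begin{equation}\label{weak}
  \int_0^T\langle\pa_tu,\phi\rangle\dd t+\int_{Q_T}\na\phi:A(u)\na u\dd x\dd t
  =\int_{Q_T}F(u)\cdot\phi\dd x\dd t
\end{equation}
for all $\phi\in L^2(0,T;H^1(\Omega;\R^2))$.

\begin{theorem}[Global existence]\label{thm.ex}
Under (H1)--(H3), problem \eqref{eq1}--\eqref{bic} has a weak solution for every
$\delta>-\kappa/\gamma$. It belongs to $C^0([0,\infty);L^2(\Omega;\R^2))$.
\end{theorem}

This contains \cite[Theorem 1]{JKT}, including the value $\delta=0$, which the proof
given there leaves out. Let $D(s)=\kappa+\delta g(s)$ denote the determinant of the
diffusion matrix. Our proof rests on the entropy density
\begin{equation}\label{eta}
  \eta(u)=\int_0^{u_1}\!\!\int_0^\sigma
  \frac{\kappa+D(s)+\delta^2}{\kappa+D(s)+g(s)^2}\dd s\dd\sigma+\frac{u_2^2}{2},
  \qquad u\in\R^2.
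\end{equation}

For the large-time behavior, suppose that $u_1^*:=\overline{u_1^0}\in(0,1)$ and let
$u_2^*=f(u_1^*)/\alpha$. Put $\delta_0=\delta$ for $\delta>0$ and
$\delta_0=\kappa/\gamma$ for $-\kappa/\gamma<\delta\le0$. The relative entropy of
\cite{JKT} is
$$
  H(u|u^*)=\int_\Omega\Big(h_0(u_1)+\frac{(u_2-u_2^*)^2}{2\delta_0}\Big)\dd x,\qquad
  h_0(s)=\int_{u_1^*}^s\int_{u_1^*}^\sigma\frac{\dd r}{g(r)}\dd\sigma\in[0,\infty].
$$
There, $h_0$ has an arbitrary base point and $h_0(u_1^*)$ is subtracted. This gives
the same functional whenever $\overline{u_1}=u_1^*$. The decay rate is expressed
through constants $\eps_1,c_S>0$ such that
\begin{align}
  g(s)z_1^2+(\delta-\delta_0)g(s)z_1z_2+\delta_0\kappa z_2^2
  &\ge\eps_1\big(g(s)z_1^2+z_2^2\big), \label{eps1}\\
  \int_\Omega h_0(v)\dd x&\le c_S\int_\Omega\frac{|\na v|^2}{g(v)}\dd x \label{cS}
\end{align}
for all $s\in(0,1)$, $z\in\R^2$, and all $v\in H^1(\Omega)$ with $0\le v\le1$ and
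$\overline v=u_1^*$. Recall that $\na v=0$ a.e.\ on $\{v=0\}\cup\{v=1\}$. The quotient
in \eqref{cS} is taken to be zero on this set.

\begin{theorem}[Exponential decay]\label{thm.decay}
Assume (H1)--(H3), $\delta>-\kappa/\gamma$, $0<u_1^*<1$, and $H(u^0|u^*)<\infty$. Let
$f$ have Lipschitz constant $c_L$, and let $\eps_1,c_S>0$ satisfy \eqref{eps1},
\eqref{cS}, and $\delta_0\eps_1>\gamma c_L^2c_S/\alpha$. Then every weak solution
satisfies, for $t\ge0$,
\begin{gather}
  H(u(t)|u^*)\le e^{-\chi t}H(u^0|u^*),\qquad
  \chi=\min\Big\{\frac{\eps_1}{c_S}-\frac{\gamma c_L^2}{\alpha\delta_0},\alpha\Big\}>0,
  \label{decay}\\
  \|u_1(t)-u_1^*\|_{L^2(\Omega)}+\|u_2(t)-u_2^*\|_{L^2(\Omega)}
  \le2\sqrt{\max\{\gamma,\delta_0\}H(u^0|u^*)}\,e^{-\chi t/2}. \label{L2}
\end{gather}
\end{theorem}

This gives \cite[Theorem 2]{JKT} with the same condition and the same rate, because
the constants in that statement are admissible here. Indeed, \eqref{eps1} is the
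defining property of $\eps_1(\delta)$ in \cite{JKT}, and $c_S$ is defined there by
the convex Sobolev inequality
$\int_\Omega(h_0(v)-h_0(\overline v))\dd x\le c_S\int_\Omega h_0''(v)|\na v|^2\dd x$,
stated for convex $\Omega$ and concave $g=1/h_0''$. Any such constant satisfies
\eqref{cS}: truncate $v$ at the levels $1/k$ and $1-1/k$ and apply Fatou's lemma.
Lemma \ref{lem.const} below shows directly that admissible constants exist in this
setting. Decay for $\delta=0$ was conjectured in \cite{JKT}.

The prefactor in \eqref{L2} is printed in \cite{JKT} with $\delta$ in place of
$\delta_0$. The two agree for $\delta>0$. For $\delta<0$ the printed version is a
misprint: the constant datum $u^0=(u_1^*,u_2^*+1)$ violates it for small $t$ if
$\kappa>2\gamma^2$.

\subsection{Analytical Bifurcation Analysis}

Now let, in addition, $\pa\Omega\in C^2$, $f\in C^1([0,1])$, and $g\in C^2([0,1])$.
For $d<p<\infty$, set
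$$
  \cX=\{v\in W^{2,p}(\Omega):\na v\cdot\nu=0\text{ on }\pa\Omega\},\quad
  \cY=L^p(\Omega),\quad \cY_0=\{v\in\cY:\overline v=0\}.
$$
Fix a constant steady state $u^*=(u_1^*,f(u_1^*)/\alpha)$ with $0<u_1^*<1$. For
$u\in\cX^2$ with $0<u_1<1$ on $\overline\Omega$, define
$$
  \cF(u,\delta)=\begin{pmatrix}\diver(\na u_1-g(u_1)\na u_2)\\
  \delta\Delta u_1+\kappa\Delta u_2+f(u_1)-\alpha u_2\\
  \int_\Omega(u_1-u_1^*)\dd x\end{pmatrix}\in\cY_0\times\cY\times\R.
$$
Its zeros are steady states with mean density $u_1^*$. We abbreviate
$$
  g_*=g(u_1^*),\qquad \beta=g_*f'(u_1^*)-\alpha,\qquad
  \db=-\frac{\kappa}{g_*}+\frac{\beta}{g_*\mu_n}\quad(n\ge1).
$$
The nondegeneracy assumption $\kappa+\delta g_*\ne0$ of \cite{JKT} holds at
$\delta=\db$ exactly when $\beta\neq0$. By eigenvalues of ${\rm D}_u\cF(u^*,\delta)$
we mean those of its first two components, restricted to $\overline{U_1}=0$.

\begin{theorem}[Local bifurcation]\label{thm.bif}
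In this setting, the following statements hold.
\begin{itemize}
\item[(R1)] If $\kappa+\delta g(\tilde u_1)$ has no zero in $\overline\Omega$, then
${\rm D}_u\cF(\tilde u,\delta)$ is Fredholm of index zero.
\item[(R2)] If $\mu_n$ is simple and $\kappa+\db g_*\ne0$, then the null space of
${\rm D}_u\cF(u^*,\db)$ is spanned by $e_{\rm b}^n=(g_*,1)^\top e_n$.
\item[(R3)] In the situation of (R2), ${\rm D}_{\delta u}\cF(u^*,\db)e_{\rm b}^n$ is
not in the range of ${\rm D}_u\cF(u^*,\db)$. For $\delta$ near $\db$, the operator
${\rm D}_u\cF(u^*,\delta)$ has a simple real eigenvalue $\lambda_n(\delta)$ with
$\lambda_n(\db)=0$ and $\lambda_n'(\db)<0$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 3]{JKT}. Since $\cF(u^*,\cdot)=0$, $\cF$ is $C^1$, and
${\rm D}_{\delta u}\cF$ is constant, (R1)--(R3) supply the remaining hypotheses of
the Crandall--Rabinowitz theorem \cite[Theorem 1.7]{CR}. As in \cite{JKT}, a curve of
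nonconstant steady states therefore branches off at $(u^*,\db)$.

\section{Entropy Method -- Proofs}\label{sec.ent}

We use three textbook facts \cite[Chapter 7]{R}. The space $W_T$ embeds continuously
into $C^0([0,T];L^2(\Omega))$, it embeds compactly into $L^2(Q_T)$ (Aubin--Lions),
and $C^1([0,T];H^1(\Omega))$ is dense in it. We also need the usual chain rule: for
scalar $v\in W_T$, $t\in[0,T]$, and $\Psi\in C^2(\R)$ with bounded $\Psi''$,
\begin{equation}\label{chain}
  \int_\Omega\Psi(v(t))\dd x-\int_\Omega\Psi(v(0))\dd x
  =\int_0^t\langle\pa_tv,\Psi'(v)\rangle\dd s.
\end{equation}
This is clear for $v\in C^1([0,T];H^1(\Omega))$. It extends by density, since
$v_k\to v$ in $W_T$ implies $v_k(t)\to v(t)$ in $L^2(\Omega)$ and
$\Psi'(v_k)\rightharpoonup\Psi'(v)$ in $L^2(0,T;H^1(\Omega))$.

\subsection{Proof of Theorem \ref{thm.ex}}

We begin with the properties of the entropy \eqref{eta}.

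\begin{lemma}\label{lem.eta}
Let $\delta>-\kappa/\gamma$. Then $\eta\in C^2(\R^2)$ and, for all $u,z\in\R^2$,
$$
  c|z|^2\le z^\top\eta''(u)z\le C|z|^2,\qquad z^\top\eta''(u)A(u)z\ge c|z|^2.
$$
\end{lemma}

\begin{proof}
The functions $g$ and $D$ are bounded and continuous, and
$D\ge\min\{\kappa,\kappa+\delta\gamma\}>0$. This gives the regularity and the bounds
on $\eta''$. The last inequality follows from the identity
\begin{equation}\label{sos}
\begin{aligned}
  &(\kappa+D+\delta^2)\,z_1(z_1-gz_2)+(\kappa+D+g^2)\,z_2(\delta z_1+\kappa z_2)\\
  &\qquad=D(z_1^2+\kappa z_2^2)+\kappa(z_1-gz_2)^2+(\delta z_1+\kappa z_2)^2,
\end{aligned}
\end{equation}
whose left-hand side equals $(\kappa+D+g^2)\,z^\top\eta''Az$. To verify \eqref{sos},
note that on both sides $z_1^2$ has the coefficient $\kappa+D+\delta^2$, $z_2^2$ has
the coefficient $\kappa(\kappa+D+g^2)$, and $z_1z_2$ has the coefficient
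$(\delta-g)(\kappa+D-\delta g)=2\kappa(\delta-g)$.
\end{proof}

In particular, $c|u|^2\le\eta(u)\le C|u|^2$. The map $\eta'$ acts componentwise and
is a $C^1$ diffeomorphism of $\R^2$ fixing the origin. Both $\eta'$ and its inverse
$b$ are Lipschitz continuous.

Let $P_n$ be the $L^2$-orthogonal projection onto
$E_n=(\operatorname{span}\{e_0,\dots,e_n\})^2$. Since $(e_k)$ is also an orthogonal
basis of $H^1(\Omega)$,
\begin{equation}\label{proj}
  \|P_n\phi\|_{H^1(\Omega)}\le\|\phi\|_{H^1(\Omega)},\qquad
  \|\phi-P_n\phi\|_{L^2(\Omega)}\le\mu_{n+1}^{-1/2}\|\na\phi\|_{L^2(\Omega)}.
\end{equation}

{\em Step 1: Galerkin solutions.} We look for $w^n(t)\in E_n$ with
$w^n(0)=P_n\eta'(u^0)$ such that $u^n=b(w^n)$ satisfies
\begin{equation}\label{gal}
  \int_\Omega\pa_tu^n\cdot\phi\dd x+\int_\Omega\na\phi:A(u^n)\na u^n\dd x
  =\int_\Omega F(u^n)\cdot\phi\dd x\quad\text{for all }\phi\in E_n.
\end{equation}
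For the coordinates $y$ of $w^n$ in a basis $(\phi_i)$ of $E_n$, this is a system
$M(y)y'=G(y)$ with the positive definite matrix
$M_{ij}=\int_\Omega\phi_i^\top b'(w^n)\phi_j\dd x$. Both $M$ and $G$ are continuous by
dominated convergence. Peano's theorem gives a $C^1$ solution, which can be continued
as long as it stays bounded.

Take $\phi=w^n=\eta'(u^n)$ in \eqref{gal}. Since $\na w^n=\eta''(u^n)\na u^n$,
Lemma \ref{lem.eta} yields
$$
  \frac{\rm d}{{\rm d}t}\int_\Omega\eta(u^n)\dd x+c\int_\Omega|\na u^n|^2\dd x
  \le\int_\Omega(f(u_1^n)-\alpha u_2^n)u_2^n\dd x
  \le\frac{|\Omega|\max f^2}{4\alpha}.
$$
Moreover, $u^n(0)=b(P_n\eta'(u^0))\to u^0$ in $L^2(\Omega)$, because $b$ is Lipschitz
continuous. Hence
\begin{equation}\label{est}
  \|u^n(t)\|_{L^2(\Omega)}^2+\int_0^t\|\na u^n\|_{L^2(\Omega)}^2\dd s\le C(1+t).
\end{equation}
As $|w^n|\le C|u^n|$, the solution exists for all $t\ge0$.

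{\em Step 2: The limit $n\to\infty$.} For $\phi\in H^1(\Omega;\R^2)$, \eqref{gal} and
\eqref{proj} give
$$
  \Big|\int_\Omega\pa_tP_nu^n\cdot\phi\dd x\Big|
  =\Big|\int_\Omega\pa_tu^n\cdot P_n\phi\dd x\Big|
  \le C\big(1+\|u^n\|_{H^1(\Omega)}\big)\|\phi\|_{H^1(\Omega)}.
$$
By \eqref{proj} and \eqref{est}, $(P_nu^n)$ is therefore bounded in $W_T$, and
$u^n-P_nu^n\to0$ in $L^2(Q_T)$. The Aubin--Lions lemma and a diagonal argument
provide a subsequence such that, for every $T$,
$$
  P_nu^n\rightharpoonup u\ \text{ in }W_T,\qquad
  u^n\to u\ \text{ in }L^2(Q_T)\text{ and a.e.},\qquad
  \na u^n\rightharpoonup\na u\ \text{ in }L^2(Q_T).
$$
Since $A$ and $f$ are bounded and continuous, $A(u^n)\na u^n\rightharpoonup A(u)\na u$
and $F(u^n)\to F(u)$ in $L^2(Q_T)$. Let $\phi\in L^2(0,T;E_k)$. For $n\ge k$ we may
replace $\pa_tu^n$ by $\pa_tP_nu^n$ in \eqref{gal}. Integrating in time and passing
to the limit gives \eqref{weak} for such $\phi$, and then for all $\phi$ by density.
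Finally, $u(0)$ is the weak $L^2$ limit of $P_nu^n(0)$, which is $u^0$.

{\em Step 3: The bounds for $u_1$.} Let $\Psi\in C^2(\R)$ have bounded second
derivative. By \eqref{chain}, the test function $\phi=(\Psi'(u_1),0)$ in \eqref{weak}
gives
\begin{equation}\label{Psi}
\begin{aligned}
  &\int_\Omega\Psi(u_1(t))\dd x+\int_{Q_t}\Psi''(u_1)|\na u_1|^2\dd x\dd s\\
  &\qquad=\int_\Omega\Psi(u_1^0)\dd x
  +\int_{Q_t}\Psi''(u_1)g(u_1)\na u_1\cdot\na u_2\dd x\dd s.
\end{aligned}
\end{equation}
Choose $\Psi$ with $\Psi=0$ on $[0,1]$ and
$\Psi''(s)=\min\{1,\operatorname{dist}(s,[0,1])\}$. Then $\Psi''g=0$, so the
right-hand side vanishes. Since $\Psi''\ge0$ and $\Psi>0$ outside $[0,1]$, we obtain
$0\le u_1(t)\le1$ a.e.\ in $\Omega$ for every $t$. Theorem \ref{thm.ex} is proved.
\qed

\subsection{Proof of Theorem \ref{thm.decay}}

The next lemma only shows that the constants in the theorem exist. The proof itself
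works with any admissible pair.

\begin{lemma}\label{lem.const}
If $\delta>-\kappa/\gamma$, then \eqref{eps1} holds for some $\eps_1>0$. If $g$ is
concave on $[0,1]$, then \eqref{cS} holds with $c_S=\gamma/(\mu_1g(u_1^*))$.
\end{lemma}

\begin{proof}
In the variables $(\sqrt{g(s)}z_1,z_2)$, the form on the left of \eqref{eps1} has
trace $1+\delta_0\kappa$ and determinant at least
$\delta_0\kappa-\gamma(\delta_0-\delta)^2/4$. This number is positive, since either
$\delta_0=\delta$, or $\kappa=\gamma\delta_0$ and $0<\delta_0-\delta<2\delta_0$. This
proves the first claim. Concavity gives
$g((1-\theta)u_1^*+\theta s)\ge(1-\theta)g(u_1^*)$, so
$$
  h_0(s)=(s-u_1^*)^2\int_0^1\frac{(1-\theta)\dd\theta}{g((1-\theta)u_1^*+\theta s)}
  \le\frac{(s-u_1^*)^2}{g(u_1^*)}.
$$
The second claim now follows from Poincar\'e's inequality and $g\le\gamma$.
\end{proof}

{\em Step 1: The entropy balance.} Every weak solution $u$ satisfies \eqref{Psi}. The
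choice $\Psi(s)=s$ shows that $\overline{u_1(t)}=u_1^*$. Next, define $\Psi_\eps$ by
$\Psi_\eps''=1/(g+\eps)$ and $\Psi_\eps(u_1^*)=\Psi_\eps'(u_1^*)=0$. As
$\eps\searrow0$, we have $0\le\Psi_\eps\nearrow h_0$ on $[0,1]$. We use monotone
convergence in the first three integrals of \eqref{Psi} and dominated convergence in
the last one. Since $\na u_1=0$ a.e.\ where $g(u_1)=0$, the result is
$$
  \int_\Omega h_0(u_1(t))\dd x+\int_{Q_t}\frac{|\na u_1|^2}{g(u_1)}\dd x\dd s
  =\int_\Omega h_0(u_1^0)\dd x+\int_{Q_t}\na u_1\cdot\na u_2\dd x\dd s<\infty.
$$
Add to this \eqref{weak} with $\phi=(0,(u_2-u_2^*)/\delta_0)$, and use \eqref{chain}
and $f(u_1^*)=\alpha u_2^*$. It follows that $H(t)=H(u(t)|u^*)$ is absolutely
continuous on bounded intervals and, for a.e.\ $t$,
\begin{align*}
  H'(t)&=-\int_\Omega\Big(\frac{|\na u_1|^2}{g(u_1)}
  +\Big(\frac{\delta}{\delta_0}-1\Big)\na u_1\cdot\na u_2
  +\frac{\kappa}{\delta_0}|\na u_2|^2\Big)\dd x\\
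  &\quad+\frac1{\delta_0}\int_\Omega
  \big(f(u_1)-f(u_1^*)-\alpha(u_2-u_2^*)\big)(u_2-u_2^*)\dd x=:-I_1+I_2.
\end{align*}

{\em Step 2: The decay rate.} Where $0<u_1<1$, apply \eqref{eps1} to
$z=(\pa_ju_1/g(u_1),\pa_ju_2/\delta_0)$ and sum over $j$. Elsewhere the integrand of
$I_1$ is nonnegative. Together with \eqref{cS}, this gives
$$
  I_1\ge\eps_1\int_\Omega\frac{|\na u_1|^2}{g(u_1)}\dd x
  \ge\frac{\eps_1}{c_S}\int_\Omega h_0(u_1)\dd x.
$$
From $g\le\gamma$ we have $(s-u_1^*)^2\le2\gamma h_0(s)$. Hence, by Young's inequality,
\begin{align*}
  I_2&\le\frac{c_L^2}{2\alpha\delta_0}\int_\Omega(u_1-u_1^*)^2\dd x
  -\frac{\alpha}{2\delta_0}\int_\Omega(u_2-u_2^*)^2\dd x\\
  &\le\frac{\gamma c_L^2}{\alpha\delta_0}\int_\Omega h_0(u_1)\dd x
  -\alpha\int_\Omega\frac{(u_2-u_2^*)^2}{2\delta_0}\dd x.
\end{align*}
Thus $H'\le-\chi H$, which proves \eqref{decay}. The same bound on $h_0$ shows that
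$\|u-u^*\|_{L^2(\Omega)}^2\le2\max\{\gamma,\delta_0\}H$, and \eqref{L2} follows.
\qed

\section{Analytical Bifurcation Analysis -- Proofs}\label{sec.bif}

We use the $L^p$ theory of the scalar Neumann problem on a $C^2$ domain
\cite[Section 2.4]{G}: the operator $\Delta-1:\cX\to\cY$ is an isomorphism, and
$e_k\in\cX$. By the Fredholm alternative, $v\mapsto(\Delta v,\int_\Omega v\dd x)$ is
then an isomorphism from $\cX$ onto $\cY_0\times\R$. Since $p>d$, the space $\cX$
embeds compactly into $C^1(\overline\Omega)$ and is closed under products and under
composition with $C^2$ functions.

\begin{proof}[Proof of (R1)]
The entries of $A(\tilde u)$ and of its inverse belong to $\cX$. So
$U\mapsto V=A(\tilde u)U$ is an automorphism of $\cX^2$, and
$LU=(\Delta V_1,\Delta V_2-V_2,\int_\Omega V_1\dd x)^\top$ defines an isomorphism onto
$\cY_0\times\cY\times\R$. The difference
$$
  {\rm D}_u\cF(\tilde u,\delta)U-LU=\begin{pmatrix}
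  \diver\big(g'(\tilde u_1)(U_2\na\tilde u_1-U_1\na\tilde u_2)\big)\\
  f'(\tilde u_1)U_1-\alpha U_2+V_2\\
  \int_\Omega g(\tilde u_1)U_2\dd x\end{pmatrix}
$$
is bounded in norm by a multiple of $\|U\|_{C^1(\overline\Omega)}$. It is therefore a
compact operator, and (R1) follows.
\end{proof}

\begin{proof}[Proof of (R2) and (R3)]
For $r\in\R$, consider the equation ${\rm D}_u\cF(u^*,\db)U=(0,re_n,0)^\top$, that is,
$$
  \Delta(U_1-g_*U_2)=0,\qquad
  \Delta(\db U_1+\kappa U_2)+f'(u_1^*)U_1-\alpha U_2=re_n,\qquad\overline{U_1}=0.
$$
Integrating the second equation gives $\overline{U_2}=0$, so the first one forces
$U_1=g_*U_2$. As $\kappa+\db g_*=\beta/\mu_n\ne0$, the system is equivalent to
$$
  U_1=g_*U_2,\qquad\frac{\beta}{\mu_n}(\Delta+\mu_n)U_2=re_n.
$$
For $r=0$, its solutions are the multiples of $e_{\rm b}^n$, which is (R2). For
$r\ne0$ there is no solution, as testing with $e_n$ shows. Since
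${\rm D}_{\delta u}\cF(u^*,\db)e_{\rm b}^n=(0,-g_*\mu_ne_n,0)^\top$, this is the first
claim of (R3).

The eigenvalue problem decouples in the basis $(e_k)$. On the mode $k=0$ only $U_2$
is present, with eigenvalue $-\alpha$. On the mode $k\ge1$ the operator acts as
$$
  M_k(\delta)=\begin{pmatrix}-\mu_k&g_*\mu_k\\
  f'(u_1^*)-\delta\mu_k&-\kappa\mu_k-\alpha\end{pmatrix},\qquad
  \det M_k(\delta)=\mu_k\big((\kappa+\delta g_*)\mu_k-\beta\big).
$$
At $\delta=\db$ only $M_n$ is singular. Its trace is negative, so zero is a simple
root of its characteristic polynomial. This root continues to a smooth real root
$\lambda_n(\delta)$, and implicit differentiation gives
$$
  \lambda_n'(\db)=-\frac{g_*\mu_n^2}{(1+\kappa)\mu_n+\alpha}<0.
$$
As $k\to\infty$, $M_k/\mu_k$ tends to the invertible matrix $-A(u^*)$, uniformly for
$\delta$ near $\db$. The eigenvalues of the blocks with $k\ne n$ therefore stay away
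from zero, and $\lambda_n(\delta)$ is a simple eigenvalue of the full operator.
\end{proof}

\section{Outlook}\label{sec.out}

Steps 1 and 2 of the existence proof use only the conclusions of Lemma \ref{lem.eta},
the boundedness and continuity of $A$, and the continuity, linear growth, and
one-sided bound of $F$. They apply to other systems with these properties. The form
of the first equation matters in Step 3, where the coupling vanishes outside $(0,1)$.
When no such maximum principle is available, or when the diffusion degenerates, the
singular entropy retains its role. The endpoint $\delta=-\kappa/\max g$, where the
determinant $D$ has a zero, and the uniqueness of weak solutions are not addressed
here.

\end{document}
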